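\documentclass[12pt]{article}

\usepackage{a4wide,amsmath,amsthm,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\R{{\mathcal R}}
\def\fA{{\mathfrak A}}
\def\fC{{\mathfrak C}}
\def\Ad{{\rm Ad}\,}
\def\dist{{\rm dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A rigidity theorem for conformal phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two states of an extended quantum system are in the same phase if local
operations turn each into the other. One expects the conformal field theory
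(CFT) behind a critical state to be an invariant of its phase. For conformal
nets with the split property, in any dimension, we prove that it is a complete
invariant. More precisely, a local channel can prepare the vacuum of one theory
from that of another if and only if the first is a subtheory of the second, and
two vacua are in the same phase if and only if the theories are unitarily
equivalent. The channels may have tails, need not be translation invariant, and
may use gapped systems as ancillas.

The result applies to the known lattice realizations of rational CFTs and to the
spin-flip invariant observables of the critical Ising chain. We also show,
without scale invariance, that two relativistic theories connected by a unitary
of bounded spread have the same energy-momentum operators and scattering matrix.
\end{abstract}

\section{Introduction}
\subsection{Phases and their conformal limits}

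Take a chain of spins in its ground state and let neighbouring spins interact,
in any way we like, for a short time. On the scale of a few sites the state may
change beyond recognition. Still, an observer who resolves only long distances
should find the same physics as before.

This picture underlies the usual definition of a {\it phase}: two states are
identified if, after adding unentangled ancillas, a circuit of finite depth
takes one to the other \cite{CGW}. One may replace circuits by evolutions with
rapidly decaying tails \cite{KSY}, or ask only for a local quantum channel in
each direction \cite{CP,SZH}. None of these definitions requires a spectral gap.
For critical states, the common expectation is that phases are labelled by
conformal field theories, and discussions of gapless phases usually start from
it \cite{BEW,VTJP}.

But why should it be true? A CFT comes with a Hamiltonian, a group of spacetime
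symmetries and an algebra of observables. A local operation need not respect any
Hamiltonian or commute with any translation. It may treat each place and each
wavelength differently, and if it is a channel it need not even preserve
products. As far as we know, there has been no proof that the full theory
survives such operations.

In this paper we give one, in the framework of algebraic quantum field theory.
Let $\A$ and $\tilde\A$ be conformal nets with the split property, or more
generally scale invariant nets satisfying the axioms of section \ref{sec:prel}.
Theorem \ref{thm:main} states the following.
\begin{itemize}
\item[I.] The vacuum of $\A$ can be prepared from the vacuum of $\tilde\A$ by a
local channel if and only if $\A$ is a subtheory of $\tilde\A$.
\item[II.] The two vacua are in the same phase if and only if $\A$ and
$\tilde\A$ are unitarily equivalent.
\end{itemize}
Our notion of a local channel is a weak one, which includes all the operations
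mentioned above. Since equivalent theories are related by a strictly local
isomorphism, II holds for each of the usual definitions of a phase. For
diffeomorphism covariant nets on the circle the split property is automatic
\cite{MTW}, so there no additional assumption is needed.

\subsection{Comparison with earlier results}

Some information is easily seen to survive a local circuit, for example the
slowest power with which correlations decay. Such numbers do not determine the
theory. The chiral theories of the lattices $E_8\oplus E_8$ and $D_{16}^+$ have
the same central charge, the same scaling dimensions with the same
multiplicities, and no charged sectors. By II, their vacua are nevertheless in
different phases.

Two recent results show how much is lost if the question is changed a little.
Jones, Sopenko and Thorngren \cite{JST} proved that the observable algebras of
{\it all} rational diagonal CFTs are isomorphic, with bounded spread, to that of
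a single chain with infinite dimensional sites. So the algebra without the state
does not know the theory. Jones \cite{Jones} kept the representation, but allowed
``factorizable'' automorphisms, whose spread is not controlled. He proved that
the folded vacuum of a completely rational chiral net is then equivalent to a
gapped ground state. So some control of the spread is needed, too. We shall see
that sublinear spread is enough.

The closest rigidity result is Weiner's algebraic Haag's theorem \cite{W}. It
says that two theories are equivalent if a unitary connects their local algebras
on a spacelike hyperplane {\it exactly}. We use three techniques from its proof:
moving the given identification to infinity, extracting a limit with the help of
the split property, and recovering the symmetries from modular groups. The
compactness theorems of \cite{DL,W} concern unitaries preserving a given split
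inclusion. Our maps are only completely positive and only approximately local,
so we need another argument, which is given in section \ref{sec:limits}. The
limit is taken along dilations, as in the theory of scaling limits \cite{BV}.

\subsection{Lattice models and massive theories}

By II, an arbitrary state can be in the phase of at most one CFT, which we may
call its {\it infrared limit}. In section \ref{sec:lattice} we show that
stacking with a gapped system does not affect this limit. We then discuss two
kinds of lattice states which have one: those of \cite{JST}, and the ground
state of the critical Ising chain restricted to spin-flip invariant observables.
We do not prove that the ground states of other critical Hamiltonians have
infrared limits in our sense. Throughout, observables are bosonic.

All massive vacua have trivial infrared limit. They become rigid, however, if
only operations of strictly bounded spread are allowed. This is the subject of
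the last section.

\section{Preliminaries: nets, systems and channels}
\label{sec:prel}

We work on Minkowski space $\RR e_0\oplus\RR^n$, $n\geq 1$. A {\bf net} assigns
to each open double cone $\O$ a von Neumann algebra $\A(\O)$ on a separable
Hilbert space $\H$. For an open ball $B\subset\RR^n$ we write $\A(B)$ for the
algebra of the double cone with base $B$, and $B^{+s}$ for the concentric ball
whose radius is larger by $s$. The norm closure of the union of the local
algebras is denoted by $\fA$. For a unit vector $e\in\RR^n$ and $a\in\RR$ put
\begin{equation}
\M(e,a):=\bigvee\{\A(B):\ \overline B\subset\{x\cdot e>a\}\}.
\end{equation}
The family on the right is directed, and every compact subset of the wedge over
the half-space $\{x\cdot e>a\}$ lies in one of its double cones. Thus $\M(e,a)$
is the algebra of that wedge. The associated boosts are $\beta_{e,a}(s)$, with
$s$ the rapidity. If $\tau$ denotes translations, then
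\begin{equation}
\label{eq:boost}
\beta_{e,a}(s)=\tau\big(a(1-\cosh s)e-a\sinh s\,e_0\big)\,\beta_{e,0}(s).
\end{equation}
In particular these boosts generate the connected Poincar\'e group. We use the
following standard assumptions \cite{Haag}.
\begin{itemize}
\item[(1)] {\bf Isotony and locality.} The net is increasing, and algebras of
spacelike separated double cones commute.
\item[(2)] {\bf Covariance.} A strongly continuous unitary representation $U$ of
the connected Poincar\'e group acts geometrically on the net.
\item[(3)] {\bf Vacuum.} The spectrum condition holds, and there is a
$U$-invariant unit vector $\Omega$ which spans the translation invariant vectors.
We write $\omega$ for its state and $H$ for the Hamiltonian.
\item[(4)] {\bf Reeh--Schlieder property.} $\Omega$ is cyclic for each $\A(\O)$.
\item[(5)] {\bf Bisognano--Wichmann property.} The modular operator
$\Delta_{e,a}$ of $(\M(e,a),\Omega)$ satisfies
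$\Delta_{e,a}^{it}=U(\beta_{e,a}(-2\pi t))$.
\item[(6)] {\bf Split property.} If $B_1,B_2$ have disjoint closures, then
$x_1\otimes x_2\mapsto x_1x_2$ extends to a normal homomorphism on
$\A(B_1)\bar\otimes\A(B_2)$.
\end{itemize}
It follows that $\fA$ is irreducible and that $\Omega$ separates the local
algebras. Moreover $\M(e,a)'=\M(-e,-a)$ by Takesaki's theorem, since the right
side is a modular invariant subalgebra of the left for which $\Omega$ is cyclic.
For the main theorem we need one more assumption.
\begin{itemize}
\item[(7)] {\bf Scale invariance.} $U$ extends to the dilations, still strongly
continuous, acting geometrically and fixing $\Omega$.
\end{itemize}
For conformally covariant nets (5) is a theorem \cite{BGL}. A chiral net is
included as a net with $n=1$ depending on one lightlike coordinate.

We say that $\A$ is a {\bf subtheory} of $\tilde\A$ if there is a unital
$*$-homomorphism $\pi:\fA\to\tilde\fA$ which intertwines the Poincar\'e actions
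and satisfies $\tilde\omega\circ\pi=\omega$ and
$\pi(\A(\O))\subset\tilde\A(\O)$ for all $\O$. Then
$Wx\Omega:=\pi(x)\tilde\Omega$ defines an isometry with $Wx=\pi(x)W$ and
$WU(g)=\tilde U(g)W$. The nets are {\bf equivalent} if $\pi$ can be chosen so
that $W$ is unitary and $W\A(\O)W^*=\tilde\A(\O)$ for all $\O$.

To speak of phases we need much less structure. A {\bf system} $\C$ is an
increasing family $B\mapsto\C(B)$ of von Neumann algebras, indexed by the balls
of $\RR^n$ and commuting for balls with disjoint closures, together with a unit
vector $\Xi$. We write $\fC$ for the quasi-local algebra and $\psi$ for the
state of $\Xi$. Every net gives a system, and so does every state of a lattice
model. Systems are stacked by taking $\C(B)\bar\otimes\D(B)$ and the product
vector.

A {\bf local channel} is a unital completely positive map
$\Theta:\fC\to\tilde\fC$ with the following properties, for every
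$\epsilon>0$.
\begin{itemize}
\item[(L)] As $R\to\infty$,
$$\dist\big(\Theta(c),\tilde\C(B^{+\epsilon R})\big)\to0,$$
uniformly over balls $B$ of radius $R$ and contractions $c\in\C(B)$.
\item[(P)] As $R\to\infty$,
$$\tilde\psi\big(\Theta(c_1)\Theta(c_2)\big)-\psi(c_1c_2)\to0,$$
uniformly over contractions $c_i\in\C(B_i)$ and balls $B_1,B_2$ of radius $R$
which are at distance at least $\epsilon R$ from each other and from the origin.
\end{itemize}
If such a map exists we write $\C\preceq\tilde\C$. This is the Heisenberg
picture: it is $\psi$ that is prepared from $\tilde\psi$. Local channels can be
composed. Indeed, by (L) we may replace $\Theta(c_i)$ by operators localized in
slightly larger balls, and then apply (L) and (P) for the second map. We say
that $\C$ and $\tilde\C$ are {\bf in the same phase} if $\C\preceq\tilde\C$ and
$\tilde\C\preceq\C$.

Let us check that the usual operations are covered. Condition (L) holds for maps
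of bounded spread. It also holds whenever the distance of $\Theta(c)$ from
$\tilde\C(B^{+s})$ is at most a polynomial in $R$ times a function of $s$
decaying faster than every power. This includes the automorphisms generated by
rapidly decaying interactions, and their inverses \cite{NSY}. Condition (P) holds
if $\tilde\psi\circ\Theta=\psi$ and $\Theta$ is multiplicative on operators whose
supports are more than a fixed distance apart. This is the case for
isomorphisms and for finite depth circuits of channels.

The origin is avoided in (P) so that the states need only agree at infinity.
Here the following fact is useful.
\begin{lemma}[{\cite[Lemma 4.1]{W}}]
\label{lem:tail}
If $\M_1\supset\M_2\supset\ldots$ are von Neumann algebras with intersection
$\CC1$, and $\chi,\chi'$ are normal states on $\M_1$, then
$\|(\chi-\chi')|_{\M_k}\|\to0$.
\end{lemma}
Suppose that $\fC$ is irreducible, and apply this to the algebras generated by
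balls at distance at least $k$ from the origin. We find that a homomorphism
$\Theta$ satisfies (P) as soon as $\tilde\psi\circ\Theta$ is given by a density
matrix on the Hilbert space of $\C$.

\section{On limits of local maps}
\label{sec:limits}

In this section $\A$ and $\tilde\A$ satisfy (1)--(6). A sequence of unital
completely positive maps always has weak limit points, but these may be useless:
even a limit of isomorphisms can be the map $x\mapsto\omega(x)1$. We shall see
that the split property prevents this. Limits are taken along a fixed free
ultrafilter.

\begin{lemma}
\label{lem:joint}
Let $B_1,B_2$ have disjoint closures, and let $y_k\in\A(B_1)$ and
$z_k\in\A(B_2)$ be bounded sequences with weak limits $y$ and $z$. Then
$\lim_k\omega(y_kz_k)=\omega(yz)$.
\end{lemma}
\begin{proof}
By (6), $y\otimes z\mapsto\omega(yz)$ is a normal functional on
$\A(B_1)\bar\otimes\A(B_2)$. It is therefore a norm limit of finite sums of
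products of normal functionals. For such sums the claim is clear, and it passes
to the norm limit because the sequences are bounded.
\end{proof}

Thus correlations between two separated balls cannot be lost in a weak limit. By
the Reeh--Schlieder property, these correlations determine the whole scalar
product.

\begin{proposition}
\label{prop:limit}
Let $r\geq0$, and let $\Phi_k:\fA\to\tilde\fA$ be unital completely positive
maps such that
\begin{itemize}
\item[{\rm(a)}] $\dist(\Phi_k(x),\tilde\A(B^{+s}))\to0$ for every ball $B$, every
$x\in\A(B)$ and every $s>r$;
\item[{\rm(b)}] $\tilde\omega(\Phi_k(x))\to\omega(x)$ for every local operator $x$;
\item[{\rm(c)}] there are balls $B_1,B_2$ at distance greater than $2r$ such that
$\tilde\omega(\Phi_k(x_1)\Phi_k(x_2))\to\omega(x_1x_2)$ for all
$x_i\in\A(B_i)$.
\end{itemize}
Then the pointwise weak limit $\Phi$ is a $*$-homomorphism $\fA\to\tilde\fA$
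with $\Phi(\A(B))\subset\tilde\A(B^{+s})$ for all $s>r$. Moreover, there is an
isometry $W$ such that $W\Omega=\tilde\Omega$ and $Wx=\Phi(x)W$ for all
$x\in\fA$.
\end{proposition}
\begin{proof}
The limit is unital and completely positive. The inclusions follow from (a),
because the local algebras are weakly closed, and (b) gives
$\tilde\omega\circ\Phi=\omega$. By the Kadison--Schwarz inequality,
\begin{equation}
\|\Phi(x)\tilde\Omega\|^2\leq\tilde\omega(\Phi(x^*x))=\|x\Omega\|^2 .
\end{equation}
So $Wx\Omega:=\Phi(x)\tilde\Omega$ defines a contraction.

Choose $s>r$ such that $B_1^{+s}$ and $B_2^{+s}$ have disjoint closures, and let
$x_i\in\A(B_i)$. By (a) we may replace $\Phi_k(x_i)$ by operators in
$\tilde\A(B_i^{+s})$, with an error tending to zero in norm. Lemma
\ref{lem:joint} and (c) then give
\begin{equation}
\langle Wx_1^*\Omega,Wx_2\Omega\rangle=\tilde\omega(\Phi(x_1)\Phi(x_2))
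=\lim_k\tilde\omega(\Phi_k(x_1)\Phi_k(x_2))
=\langle x_1^*\Omega,x_2\Omega\rangle .
\end{equation}
Both $\A(B_1)\Omega$ and $\A(B_2)\Omega$ are dense, so $W^*W=1$.

Now let $x$ be local. The operator $\Phi(x^*x)-\Phi(x)^*\Phi(x)$ is positive and
local, and its vacuum expectation is $\|x\Omega\|^2-\|Wx\Omega\|^2=0$. Hence it
vanishes. By polarization and continuity $\Phi$ is multiplicative. Finally,
$Wxy\Omega=\Phi(x)\Phi(y)\tilde\Omega=\Phi(x)Wy\Omega$.
\end{proof}

The next statement excludes proper embeddings of a theory into itself. Under an
energy compactness condition, a result of this kind was proved by Fewster
\cite{F}.

\begin{corollary}
\label{cor:CB}
If each of $\A$ and $\tilde\A$ is a subtheory of the other, then they are
equivalent.
\end{corollary}
\begin{proof}
Let $\pi,\pi'$ be the two homomorphisms and $W,W'$ their isometries. Put
$\rho=\pi'\circ\pi$ and $V=W'W$. Choose $k_1<k_2<\ldots$ such that $V^{k_j}$
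converges weakly. The maps $\rho^{k_j}$ satisfy (a), (b) and (c) with $r=0$, and
$\rho^{k}(x)\Omega=V^kx\Omega$. So by Proposition \ref{prop:limit} the weak
limit is an isometry, and hence the convergence is strong. With
$m_j=k_{j+1}-k_j\geq1$ we get, for every vector $\xi$,
\begin{equation}
\|V^{m_j}\xi-\xi\|=\|V^{k_{j+1}}\xi-V^{k_j}\xi\|\to0 .
\end{equation}
Thus $V$ has dense range and is unitary, and $V^{m_j-1}\to V^*$ strongly. Since
$\Ad V$ maps $\A(\O)$ into itself, so does $\Ad V^*$, and therefore
$V\A(\O)V^*=\A(\O)$. As $V$ is onto, $W'$ is unitary, and then so is $W$. We
have
\begin{equation}
\A(\O)=W'W\A(\O)W^*W'^*\subset W'\tilde\A(\O)W'^*\subset\A(\O).
\end{equation}
So both inclusions are equalities, and $W\A(\O)W^*=\tilde\A(\O)$.
\end{proof}

\section{Equivalence of phases}
\label{sec:main}

Proposition \ref{prop:limit} says nothing about spacetime symmetries, and a state
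preserving embedding of von Neumann algebras need not intertwine the modular
groups. Here it does, because we can use both sides of a half-space.

\begin{lemma}
\label{lem:cov}
Let $\A,\tilde\A$ satisfy {\rm(1)--(5)}, and let $\Phi:\fA\to\tilde\fA$ be a
unital $*$-homomorphism with $\tilde\omega\circ\Phi=\omega$ and
$\Phi(\A(B))\subset\tilde\A(B)$ for every ball $B$. Then $\Phi$ makes $\A$ a
subtheory of $\tilde\A$.
\end{lemma}
\begin{proof}
Let $W$ be the isometry $x\Omega\mapsto\Phi(x)\tilde\Omega$, and let $S,\tilde S$
be the closed Tomita operators of $\M(e,a)$ and $\tilde\M(e,a)$. If $x\in\A(B)$
and $\overline B$ lies in the half-space, then
\begin{equation}
\tilde SWx\Omega=\Phi(x)^*\tilde\Omega=Wx^*\Omega=WSx\Omega .
\end{equation}
By Kaplansky's density theorem these vectors $x\Omega$ form a core for $S$, so
$WS\subset\tilde SW$. The Tomita operators of the opposite half-space are $S^*$
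and $\tilde S^*$, so in the same way $WS^*\subset\tilde S^*W$. Therefore
$W\Delta_{e,a}\subset\tilde\Delta_{e,a}W$, and $W$ intertwines the modular
groups. By (5) and (\ref{eq:boost}), $WU(g)=\tilde U(g)W$ for every element $g$
of the connected Poincar\'e group.

For local $x$, the local operators $\Phi(U(g)xU(g)^*)$ and
$\tilde U(g)\Phi(x)\tilde U(g)^*$ now agree on $\tilde\Omega$, so they are
equal. Every double cone is a Poincar\'e transform of one based on a ball in
$\RR^n$. Hence $\Phi(\A(\O))\subset\tilde\A(\O)$ for all $\O$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\A$ and $\tilde\A$ be nets satisfying {\rm(1)--(7)}. Then
$\A\preceq\tilde\A$ if and only if $\A$ is a subtheory of $\tilde\A$. The two
nets are in the same phase if and only if they are equivalent.
\end{theorem}
\begin{proof}
The homomorphism defining a subtheory is clearly a local channel. Conversely,
let $\Theta:\fA\to\tilde\fA$ be a local channel. Fix a unit vector $e\in\RR^n$,
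and let $g_k$ be the dilation by $k$ followed by the translation by $k^2e$. Put
\begin{equation}
\Phi_k:=\Ad\tilde U(g_k)^*\circ\Theta\circ\Ad U(g_k).
\end{equation}
We check the assumptions of Proposition \ref{prop:limit} with $r=0$.

If $B$ has radius $\rho$, then $g_kB$ has radius $R=k\rho$, and
$g_k(B^{+s})=(g_kB)^{+\epsilon R}$ with $\epsilon=s/\rho$. So (L) gives (a).
Next, let $B_1,B_2$ be any two balls of equal radius with disjoint closures. The
distance between $g_kB_1$ and $g_kB_2$ is proportional to $k$, and their distance
from the origin grows like $k^2$. As both vacua are invariant under $g_k$,
condition (P) gives (c) for this pair. Taking $x_2=1$ gives (b).

We obtain a $*$-homomorphism $\Phi$ with $\tilde\omega\circ\Phi=\omega$ and
$\Phi(\A(B))\subset\bigcap_{s>0}\tilde\A(B^{+s})$. This intersection equals
$\tilde\A(B)$. Indeed, any dilation by a factor $\lambda<1$ about the centre of
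$B$ maps it into $\tilde\A(B)$, and we may let $\lambda\to1$ by strong
continuity. By Lemma \ref{lem:cov}, $\A$ is a subtheory of $\tilde\A$.

The second statement follows from the first and Corollary \ref{cor:CB}.
\end{proof}

If the nets are conformally covariant, then the modular groups of double cones
are geometric and generate the conformal group \cite{BGL}. So in this case the
equivalence intertwines the representations of the whole conformal group. In the
chiral case it is an equivalence of nets on the circle.

Let us call a net $\A$ satisfying (1)--(7) an {\bf infrared limit} of a system
$\C$ if $\A$ and $\C$ are in the same phase. Since local channels can be
composed, the theorem has the following consequence.

\begin{corollary}
\label{cor:IR}
A system has at most one infrared limit, up to equivalence. If $\C,\tilde\C$
have infrared limits $\A,\tilde\A$, then $\C\preceq\tilde\C$ if and only if $\A$
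is a subtheory of $\tilde\A$, and $\C,\tilde\C$ are in the same phase if and only
if $\A,\tilde\A$ are equivalent.
\end{corollary}

\section{The lattice case}
\label{sec:lattice}

To use Corollary \ref{cor:IR} we need a way to verify (P) for maps which are far
from multiplicative. We shall show that discarding degrees of freedom of high
energy is harmless. The argument is the one by which a gap implies clustering
\cite{Fr,HK}.

A self-adjoint operator $h\geq0$ with $h\Xi=0$ will be called a {\bf causal
Hamiltonian} for $\C$ if for all $\epsilon,t_0>0$,
\begin{equation}
\label{eq:causal}
|t|^{-1}\big\|[c_1,e^{ith}c_2e^{-ith}]\big\|\to0\qquad(R\to\infty),
\end{equation}
uniformly over $0<|t|\leq t_0$, balls $B_1,B_2$ of radius $R$ at distance at
least $\epsilon R$, and contractions $c_i\in\C(B_i)$. The Hamiltonian of a net is
causal by locality. The ground state Hamiltonian of a uniformly bounded finite
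range interaction is causal by the Lieb--Robinson bound \cite{NSY}.

\begin{lemma}
\label{lem:gap}
Let $\Theta:\fC\to\tilde\fC$ and $\Theta':\tilde\fC\to\fC$ be unital completely
positive maps satisfying {\rm(L)}, and let $S$ be a contraction such that
$$\Theta(c)\tilde\Xi=Sc\,\Xi,\qquad\Theta'(\tilde c)\Xi=S^*\tilde c\,\tilde\Xi
\qquad(c\in\fC,\ \tilde c\in\tilde\fC).$$
Suppose that $\C$ has a causal Hamiltonian $h$, and that for some $m>0$ the
operator $S^*S$ is the identity on the spectral subspace of $h$ for $[0,m)$.
Then $\Theta$ satisfies {\rm(P)}.
\end{lemma}
\begin{proof}
Take $c_1,c_2$ as in (P). All errors below are uniform in these operators and in
the balls. Put $d=c_2-\Theta'(\Theta(c_2))$. Then $d\,\Xi=(1-S^*S)c_2\Xi$ and
$d^*\Xi=(1-S^*S)c_2^*\Xi$, so both vectors have $h$-spectrum in $[m,\infty)$.
Moreover,
\begin{equation}
\psi(c_1c_2)-\tilde\psi(\Theta(c_1)\Theta(c_2))
=\langle c_1^*\Xi,(1-S^*S)c_2\Xi\rangle=\psi(c_1d).
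\end{equation}
By (L), there is $d_0\in\C(B_2^{+\epsilon R/4})$ with $\|d-d_0\|=o(1)$.

Choose an even real Schwartz function $g$ with $g(0)=1$ whose Fourier transform
is supported in $(-m,m)$. The function
\begin{equation}
\sigma(E):=\frac1\pi\int_\RR g(t)\,\frac{\sin tE}{t}\,dt
\end{equation}
is bounded, and equals $1$ for $E\geq m$. Put
$F(t)=\psi([c_1,e^{ith}d_0e^{-ith}])$. Then
\begin{equation}
\label{eq:filter}
\frac1{\pi i}\int_\RR g(t)\frac{F(t)}t\,dt
=\langle c_1^*\Xi,\sigma(h)d_0\Xi\rangle+\langle\sigma(h)d_0^*\Xi,c_1\Xi\rangle .
\end{equation}
This follows from the spectral theorem, since the integrals defining $\sigma$
remain uniformly bounded when restricted to $|t|>\delta$.

The left side of (\ref{eq:filter}) is $o(1)$: use (\ref{eq:causal}) for
$|t|\leq t_0$, and the decay of $g$ for $|t|>t_0$ with $t_0$ large. On the right
we may replace $d_0$ by $d$, and then $\sigma(h)$ by $1$. This gives
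$\psi(c_1d)+\psi(dc_1)=o(1)$. Since $c_1$ commutes with $d_0$, the two terms
differ by $o(1)$. Hence $\psi(c_1d)=o(1)$.
\end{proof}

Call a system $\D$ {\bf gapped} if it has a Hamiltonian $h_\D\geq 0$ with kernel
$\CC\Xi_\D$ and a gap above $0$, such that $1\otimes h_\D$ is causal for
$\C\otimes\D$ for every system $\C$. Pure product states are gapped, with an
on-site Hamiltonian, and so are the vacua of massive nets. The same holds for
gapped ground states of uniformly bounded finite range interactions, since the
proof of the Lieb--Robinson bound is not affected by an idle tensor factor.

\begin{proposition}
\label{prop:stack}
If $\D$ is gapped, then $\C\otimes\D$ and $\C$ are in the same phase.
\end{proposition}
\begin{proof}
The map $\Theta'(c)=c\otimes1$ is a local channel. In the other direction put
$S(\xi\otimes\eta)=\langle\Xi_\D,\eta\rangle\xi$ and $\Theta(z)=SzS^*$. This is
the slice map, so it takes $\C(B)\bar\otimes\D(B)$ into $\C(B)$. The operator
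$S^*S$ is the projection onto the kernel of $1\otimes h_\D$, and Lemma
\ref{lem:gap} applies.
\end{proof}

So our equivalence relation ignores gapped systems altogether, topologically
ordered ones included. This makes the rigidity statement stronger.

Consider now the diagonal two-dimensional CFT of a completely rational chiral
net. It satisfies (1)--(7). By \cite[Theorem E]{JST}, its time-zero quasi-local
algebra is isomorphic, with bounded spread, to that of the chain with a copy of
$B(\ell^2)$ at each site of $\ZZ$. The isomorphism takes the vacuum to a state
of the chain, whose infrared limit is the given theory. Corollary \ref{cor:IR}
and Proposition \ref{prop:stack} classify these states.

\begin{corollary}
Two states of the chain obtained in this way are in the same phase if and only
if the two CFTs are equivalent. If the CFTs are inequivalent, then no quantum
cellular automaton and no evolution by a rapidly decaying interaction connects
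the states, even after stacking each with a gapped system.
\end{corollary}

We finish with a model having finite dimensional sites. By the Jordan--Wigner
transformation, the spin-flip invariant local observables of the critical
transverse field Ising chain are the even polynomials in Majorana operators
$\gamma_j$ $(j\in\ZZ)$, and the Hamiltonian is a multiple of
$i\sum_j\gamma_j\gamma_{j+1}$. Let $\C$ be the system given by these observables
and the ground state. Let $\A$ be the net of even observables of the free
massless Majorana field in two dimensions, which satisfies (1)--(7). Convergence
of such chains to their continuum limits has been studied in \cite{OS}. What we
need is the following form of it.

\begin{proposition}
The infrared limit of $\C$ is $\A$.
\end{proposition}
\begin{proof}
Both systems can be realized on a fermionic Fock space $\F(K)$, with fields
$b(f)=a(f)+a(f)^*$. For the chain, $K_1=\ell^2(\ZZ,\RR)$ and
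$\gamma_j=b(\delta_j)$. Up to conventions, the complex structure is the Fourier
multiplier $i\,{\rm sign}(\sin k)$ and the one-particle energy is $|\sin k|$. In
the continuum, $K_2=L^2(\RR,\RR^2)$, the complex structure is
${\rm diag}(i\,{\rm sign}\,p,-i\,{\rm sign}\,p)$ and the energy is $|p|$. For a
closed real subspace $L\subset K$, let $\R(L)$ be the even part of the von
Neumann algebra generated by the $b(f)$ with $f\in L$. The local algebras are the
$\R(L)$, with $L$ the functions supported in an interval. Restricting them to
the even part of Fock space is an isomorphism, so we may work on the whole space.

Choose an even smooth function $0\leq\chi\leq1$, supported in $(-\pi/2,\pi/2)$
and equal to $1$ near $0$. Define $T:K_1\to K_2$ by
\begin{equation}
\widehat{Tf}(p)=\chi(p)\,\big(\hat f(p),\hat f(\pi+p)\big).
\end{equation}
This is a contraction which intertwines the complex structures. The operators
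$T^*T$ and $TT^*$ are the Fourier multipliers $\chi(k)^2+\chi(k-\pi)^2$ and
$\chi(p)^2$. Both equal $1$ at low energy.

Let $\Gamma(T)$ be the second quantization of $T$ as a normal unital completely
positive map \cite{Ev}. It is obtained by dilating $T$ to an isometry
$K_1\to K_2\oplus K_1$, taking the induced embedding of $B(\F(K_1))$, and
compressing to $\F(K_2)$. From this description one reads off, for even $x$,
\begin{equation}
\label{eq:Gamma}
\Gamma(T)(x)\Omega=\F(T)x\Omega,\qquad
[b(f),\Gamma(T)(x)]=\Gamma(T)\big([b(T^*f),x]\big),
\end{equation}
where $\F(T)$ is the contraction induced on Fock space. We claim that for
$x\in\R(L)$, with $P_L$ the real orthogonal projection,
\begin{equation}
\label{eq:dist}
\dist\big(\Gamma(T)(x),\R(L')\big)\leq\|x\|\,\|(1-P_{L'})TP_L\|_1 .
\end{equation}
Indeed, put $y=\Gamma(T)(x)$. Since $x$ commutes with $b(f)$ for $f\perp L$,
equation (\ref{eq:Gamma}) gives $\|[b(f),y]\|\leq2\|x\|\|P_LT^*f\|$. Choose an
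orthonormal basis $(f_l)$ of $L'^\perp$ for which $\sum_l\|P_LT^*f_l\|$ is the
trace norm in (\ref{eq:dist}). The maps $z\mapsto\frac12(z+b(f_l)zb(f_l))$ are
commuting contractive projections, and the $l$-th moves $y$ by
$\frac12\|[b(f_l),y]\|$. Applying them in succession, we obtain in the norm limit
an even operator within the stated distance of $y$ which commutes with all
$b(f_l)$. By twisted duality \cite{Foit} it lies in $\R(L')$. This proves the
claim, and the same estimate holds for $T^*$.

The components of $T\delta_j$ are, up to sign, translates by $j$ of one Schwartz
function. Let $L,L'$ correspond to the intervals $I,I^{+s}$. For $T$ and $T^*$,
the trace norms in (\ref{eq:dist}) are then bounded respectively by
\begin{equation}
\sum_{j\in I}\big\|(T\delta_j)|_{\RR\setminus I^{+s}}\big\|
\qquad\textrm{and}\qquad
\sum_{j\notin I^{+s}}\big\|(T\delta_j)|_I\big\| .
\end{equation}
Both decay faster than any power of $s$, uniformly in $I$. So $\Gamma(T)$ and
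$\Gamma(T^*)$ map the quasi-local algebras into each other and satisfy (L).

Finally put $S=\F(T)$. In a state of total energy less than $m$, each particle
has energy less than $m$. So for small $m$, the operators $S^*S=\F(T^*T)$ and
$SS^*=\F(TT^*)$ are the identity on such states. Lemma \ref{lem:gap}, applied in
both directions, gives (P).
\end{proof}

\section{The case without scale invariance}
\label{sec:massive}

By Proposition \ref{prop:stack}, local channels do not distinguish massive
theories. For maps of bounded spread the situation is different. We can no longer
shrink the spread by a dilation, but it becomes negligible when we boost about a
very distant edge.

\begin{theorem}
\label{thm:massive}
Let $\A,\tilde\A$ satisfy {\rm(1)--(6)}. Suppose that there are a unitary $V$ and
$r\geq0$ such that, for every ball $B$,
$$V\A(B)V^*\subset\tilde\A(B^{+r}),\qquad V^*\tilde\A(B)V\subset\A(B^{+r}).$$
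Then there is a unitary $W$ satisfying the same inclusions, with any $s>r$ in
place of $r$, such that $W\Omega=\tilde\Omega$ and $WU(\tau)W^*=\tilde U(\tau)$
for every spacetime translation $\tau$.
\end{theorem}
\begin{proof}
Fix a unit vector $e$, let $\tau_k$ be the translation by $ke$, and put
$\Phi_k=\Ad(\tilde U(\tau_k)^*VU(\tau_k))$. These are isomorphisms with the same
spread as $\Ad V$. By irreducibility and locality, the algebras $\M(e,k/2)$
decrease to $\CC1$. Lemma \ref{lem:tail}, applied to the states of
$V^*\tilde\Omega$ and $\Omega$, shows that $\tilde\omega\circ\Phi_k\to\omega$ in
norm on each local algebra. Likewise $\omega\circ\Phi_k^{-1}\to\tilde\omega$.

Proposition \ref{prop:limit} thus applies to both $\Phi_k$ and $\Phi_k^{-1}$,
and gives isometries $W$ and $W'$. For local $x$ and $y$, the operators
$\Phi_k^{-1}(y)^*x$ stay in a bounded subset of one local algebra. Hence
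\begin{equation}
\langle y\tilde\Omega,Wx\Omega\rangle=\lim_k\tilde\omega(y^*\Phi_k(x))
=\lim_k\omega(\Phi_k^{-1}(y)^*x)=\langle W'y\tilde\Omega,x\Omega\rangle .
\end{equation}
So $W'=W^*$, and $W$ is a unitary with the required inclusions.

We may now assume that $W=1$. Then the vacua coincide, and for all $e$ and $a$,
\begin{equation}
\label{eq:sandwich}
\M(e,a+r)\subset\tilde\M(e,a)\subset\M(e,a-r).
\end{equation}
If $\N\subset\M$ have a common cyclic and separating vector, the Tomita operator
of $\M$ extends that of $\N$, so $\Delta_\M\leq\Delta_\N$ as forms. For $a\geq1$
the function $\lambda\mapsto(1+\lambda^{1/a})^{-1}$ is operator decreasing.
Therefore
\begin{equation}
\label{eq:ineq}
\big(1+\Delta_{e,a+r}^{1/a}\big)^{-1}\leq
\big(1+\tilde\Delta_{e,a}^{1/a}\big)^{-1}\leq
\big(1+\Delta_{e,a-r}^{1/a}\big)^{-1}.
\end{equation}
Let $a\to\infty$. By (\ref{eq:boost}), for each fixed $c$ the boost
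$\beta_{e,a+c}(-2\pi t/a)$ converges to the translation by $2\pi te_0$. So by (5)
the operators $a^{-1}\log\Delta_{e,a+c}$ converge to $2\pi H$ in the strong
resolvent sense, and similarly for $\tilde\A$. Both outer terms of
(\ref{eq:ineq}) thus tend strongly to $(1+e^{2\pi H})^{-1}$, and the middle one to
$(1+e^{2\pi\tilde H})^{-1}$. It follows that $H=\tilde H$.

Since the time translations agree, we may conjugate (\ref{eq:sandwich}) by the
translation by $ae_0/2$ and repeat the argument. The boosts now converge to the
translation by $2\pi t(e_0+e/2)$. So $U$ and $\tilde U$ agree on translations in
these directions as well, for every $e$, and hence on all translations.
\end{proof}

For $r=0$, Weiner's theorem \cite{W} gives the equivalence of the two nets. We do
not claim this for $r>0$. However, after the identification by $W$, the two
theories have the same vacuum, the same translations and the same set of local
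operators. The Haag--Ruelle construction \cite{Haag} uses nothing else. So they
have the same mass spectrum and, for particles on isolated mass shells, the same
incoming and outgoing states. In particular, a unitary of bounded spread can
neither change a mass nor make free particles scatter.

\end{document}
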